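# Transport coefficients and hadronic matter: the electrical conductivity of hot QED to all orders in the strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electrical conductivity of a hot plasma of leptons, photons and hadronic matter is derived at complete leading order in the electromagnetic coupling and to all orders in the strong coupling. Earlier leading-order results, in which the leptons scatter on free quarks, are recovered as a limit. The leading logarithm obeys a new integro-differential equation, in which QCD appears only through its charge susceptibility and its photon emission rate. Two Euclidean observables bound the leading-log coefficient from both sides, without analytic continuation.

## 1. Introduction

The electrical conductivity sets the rate at which magnetic fields decay in a plasma, and is a basic input for the evolution of primordial fields. In the early universe the current is carried by leptons. Above the QCD crossover, however, roughly half of the charges on which the leptons scatter are strongly interacting.

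Even in pure QED the conductivity cannot be found at any fixed loop order. Its leading-logarithmic form $\sigma=CT/[e^2\ln(1/e)]$ was obtained in kinetic theory [1,2]. It was then derived from the Kubo formula by Valle Basagoiti [3] and, consistently with the Ward identity, by Aarts and Martínez Resco [4]. The best available result is the complete leading-order calculation of Arnold, Moore and Yaffe (AMY) [5], which includes quarks as scatterers. Its QED part has been confirmed diagrammatically [6]. The limit of many flavors has been solved [7], and most of the next-to-leading correction is known for the viscosity and for quark diffusion [8].

All these calculations treat every charge as a weakly interacting quasiparticle. At fixed strong coupling $\alpha_s$ and small $e$ this fails already for the coefficient $C$. The screening length $1/eT$ exceeds the hadronic mean free path, and hadronic matter absorbs a hard photon within its formation time $1/e^2T$. The closest earlier work on this regime is that of Müller and Yang [9]. They wrote the lepton self-energy in terms of the hadronic current correlator and estimated the lepton viscosity and energy loss at leading-log order, describing the hadronic medium by its conductivity.

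Here we remove the expansion in $\alpha_s$ from the complete leading-order conductivity. We first sum the ladder series with the exact hadronic correlator and treat its soft and collinear regions. We then extract the leading logarithm, compare with free quarks, and show what the lattice can say about $C$. The derivation uses the usual power counting of thermal perturbation theory in $e$. Without hadrons our result reduces to that of Ref. [5], and we do not compute the correction of relative order $e$.

## 2. Electrical conductivity

We take $N$ massless Dirac leptons of unit charge, photons, and QCD with electric current $J^\mu$, at zero chemical potentials. The Kubo formula is

$$\sigma=\frac{e^2}{3}\lim_{\omega\to0}\frac{\partial}{\partial\omega}\,{\rm Im}\,\Pi^{ii}_R(\omega,\mathbf 0),\tag{1}$$

where $\Pi_R$ is the one-photon-irreducible correlator of the total current.

Let $G^{\mu\nu}(\omega,q)$ be the renormalized transform of $i\theta(x^0)\langle[J^\mu(x),J^\nu(0)]\rangle$ in pure QCD. We write $G_L=G^{00}$, denote by $G_T$ the component along one transverse direction, and set $\rho_{L,T}=2\,{\rm Im}\,G_{L,T}$. We assume three standard properties of an interacting thermal medium.

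1. For $\omega,q\ll T$ the correlator is hydrodynamic,
$$G_L=\sum_a\frac{\Xi_aD_aq^2}{D_aq^2-i\omega},\qquad G_T=i\omega\sum_a\Xi_aD_a .\tag{2}$$
The sum runs over diffusion modes, with $\Xi_a\ge0$ and $D_a\sim1/T$. The charge susceptibility is $\Xi=\sum_a\Xi_a$.
2. The correlator is polynomially bounded and smooth across the light cone. The function $\rho_\gamma(\omega)=\rho_T(\omega,\omega)$ grows with a power smaller than 2. It gives the photon emission rate, $d\Gamma/d^3k=e^2n_B(k)\rho_\gamma(k)/[(2\pi)^3k]$.
3. There are no other long distances or times. This excludes a critical point.

With $t=q^2-\omega^2$, the Coulomb-gauge photon propagators are

$$\Delta_T=\frac1{t-\Pi^\ell_T-e^2G_T},\qquad \Delta_L=\frac{-1}{q^2+\Pi^\ell_L+e^2G_L}.\tag{3}$$

Here $\Pi^\ell$ is the leptonic hard thermal loop (HTL). It satisfies $\Pi^\ell_L=m_\ell^2$ for $\omega\ll q$ and $\Pi^\ell_T=-m_\ell^2/2$ on the light cone, with $m_\ell^2=Ne^2T^2/3$. The hadronic part of the photon spectral density $2\,{\rm Im}\,\Delta$ is

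$$\varrho_{T,L}=e^2\rho_{T,L}\,|\Delta_{T,L}|^2 .\tag{4}$$

To find the relevant diagrams, we integrate out the hadrons. This adds $n$-photon vertices $e^n\langle J\cdots J\rangle$ to QED. Odd $n$ is forbidden by charge conjugation, and $n=2$ is resummed in Eq. (3). Each further pair of legs costs $e^2\langle A^2\rangle/T^2$, which is of order $e^2$ for hard fields and $e^3$ for soft ones ($q\sim eT$). There is no HTL enhancement, because hadronic excitations propagate only over distances $1/T$, while a hydrodynamic pole is compensated by the gradients that excite it, as in Eq. (2). Vertices with $n\ge4$ can therefore be dropped. The hadronic current relaxes in a time $1/T$ instead of $1/e^4T$, so its direct contribution to Eq. (1) is suppressed by $e^4$.

We are left with QED diagrams with dressed photon lines. Their leading-order set is known [5,6]: two-body collisions, and collinear splitting with any number of soft rescatterings. An electric field is odd under charge conjugation and the photon two-point function is even, so the photon lines stay in equilibrium. The dressing has three effects on rates of order $e^4T$:

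- a single photon line attached to a lepton can be cut through $G$;
- soft rescattering includes hadronic charge fluctuations;
- the collinear photon has a complex mass.

The energy shift and width of a hard photon are of order $e^2T$. They are too small to affect the HTL of a soft lepton, so the soft-fermion terms of Ref. [4] are unchanged.

As in Ref. [4], the pinching poles reduce the vertex equation to a linear equation $\mathcal L\chi=1$ for $\chi(p)=\mathcal D(p)/\Gamma_p$, the ratio of effective vertex to thermal width. The conductivity is $\sigma=\frac43Ne^2\langle\chi\rangle$, where

$$\langle f\rangle=-\int\frac{d^3p}{(2\pi)^3}\,n_F'(p)f(p).$$

Since $\mathcal L$ is symmetric and positive, the result can be stated in terms of $W[\chi]=\langle\chi\mathcal L\chi\rangle$:

$$\boxed{\;\sigma=\frac{4Ne^2}{3}\max_\chi\Big\{2\langle\chi\rangle-W_\ell[\chi]-W_h[\chi]-W_c[\chi]\Big\}\;}\tag{5}$$

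**With $W_h$ and $W_c$ given in Eqs. (9) and (20), this holds at any fixed $\alpha_s$ and includes all powers of $1/\ln(1/e)$.** Relative corrections are of order $e$, up to logarithms.

The first term is AMY's two-body form for leptons and photons [5],

$$W_\ell=\frac1{32NT}\sum_{abcd}\int d\Omega\;|\mathcal M^{ab}_{cd}|^2\,n_an_b(1\pm n_c)(1\pm n_d)\,|\boldsymbol\chi_a+\boldsymbol\chi_b-\boldsymbol\chi_c-\boldsymbol\chi_d|^2 .\tag{6}$$

Here $d\Omega$ is the invariant phase space of the four particles, including momentum conservation, and $|\mathcal M|^2$ is summed over spins. The vector $\boldsymbol\chi$ is $\pm\hat{\mathbf p}\chi(p)$ for leptons and antileptons and zero for photons. Soft exchanged photons are described by Eq. (3), and soft exchanged leptons by the HTL propagator. The other two terms are derived below.

## 3. Ward identity

Consider a lepton of energy $p$ that transfers $(\omega,\mathbf q)$ to the hadronic medium. Put $p'=p-\omega$ and $s=p+p'$. Negative $p'$ describes annihilation with an antilepton of energy $|p'|$, and we extend $\chi$ to an even function.

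The spin-averaged lepton trace is $s^2-q^2$ for the Coulomb photon and $t(s^2+q^2)/q^2$ for the transverse ones. The hadronic cut therefore has the weight

$$dw=\frac{\alpha}{4\pi p^2}\,[1+n_B(\omega)-n_F(p')]\,F\,q\,dq\,dp',\qquad
F=\varrho_T\,t\,\frac{s^2+q^2}{q^2}+\varrho_L\,(s^2-q^2),\tag{7}$$

with $\alpha=e^2/4\pi$. The $q$ integral runs from $|\omega|$ to $|s|$. For annihilation both its orientation and the sign of $F$ are reversed, so the weight stays positive. This is the rung of Ref. [4], with the spectral densities (4) and without the restriction to soft momenta.

The cut adds $\Gamma^h_p=\int dw$ to the thermal width. In the kinematics of Eq. (1), the Ward identity states that the residue $\mathfrak D$ of the temporal vertex at $\omega=0$ equals $i\Gamma_p$ [4]. The same cut adds $\int dw\,\mathfrak D(p')/\Gamma_{p'}$ to the equation for $\mathfrak D$. Inserting $\mathfrak D=i\Gamma$ turns this term into $i\Gamma^h_p$. The identity is thus preserved for any $G$.

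For the spatial vertex the rung carries an extra factor $1-t/2pp'$, the cosine of the angle between the two lepton directions. Width and rung combine into

$$\mathcal L_h\chi=\int dw\left[\chi(p)-\Big(1-\frac{t}{2pp'}\Big)\chi(p')\right].\tag{8}$$

We now use

$$-n_F'(p)\,[1+n_B(\omega)-n_F(p')]=\Big[8T\cosh\frac p{2T}\cosh\frac{p'}{2T}\sinh\frac\omega{2T}\Big]^{-1}.$$

Since $F$ is odd in $\omega$, the measure in $\langle\chi\mathcal L_h\chi\rangle$ is invariant under $p\leftrightarrow p'$ and under $(p,p')\to(-p,-p')$. Symmetrizing, and writing $\delta\chi=\chi(p)-\chi(p')$, gives

$$W_h=\int d\Phi\int_\omega^{|s|}q\,dq\;F\left[\delta\chi^2+\frac{t}{pp'}\,\chi(p)\chi(p')\right],\tag{9}$$

$$\int d\Phi=\frac{\alpha}{128\pi^3T}\int_0^\infty d\omega\int_{-\infty}^\infty\frac{dp'}{\cosh(p/2T)\cosh(p'/2T)\sinh(\omega/2T)} .\tag{10}$$

The bracket in Eq. (9) is the squared difference of two vectors, so $W_h\ge0$.

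Away from $q=0$ and $t=0$ the self-energies in Eq. (3) can be dropped, and $W_h$ is $e^4$ times a quantity independent of $e$. The two exceptional regions are treated next.

## 4. Soft photons

For $q\sim eT$, Eq. (2) concentrates $\rho_L/\omega$ at $\omega\sim D_aq^2\sim e^2T$. In this window $\omega/q=O(e)$, so the leptons screen statically and

$$\Delta_L=-\Big[q^2+m_\ell^2+e^2\sum_a\frac{\Xi_aD_aq^2}{D_aq^2-i\omega}\Big]^{-1}.\tag{11}$$

The bracket has a positive real part for ${\rm Im}\,\omega\ge0$. Hence $\Delta_L$ is analytic there, and its dispersion relation gives

$$\int_{-\infty}^\infty\frac{d\omega}{2\pi}\frac{\varrho_L}{\omega}=\Delta_L(0)-\Delta_L(\infty)=\frac1{q^2+m_\ell^2}-\frac1{q^2+m_D^2},\tag{12}$$

where $m_D^2=m_\ell^2+e^2\Xi$. The diffusion constants have dropped out.

In this region Eq. (7) becomes $dw=(\alpha T/\pi)\,q\,dq\,d\omega\,\varrho_L/\omega$. The width is $\Gamma^h_p=2\alpha T\ln(m_D/m_\ell)$, which is of order $e^2T$ and cancels against the rung in Eq. (8). What survives is the bracket of Eq. (9), equal to $\chi^2q^2/p^2$. Integrating up to $q=\mu$, with $eT\ll\mu\ll T$, we find

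$$W_h^{\rm soft}=\alpha T\left[m_D^2\ln\frac\mu{m_D}-m_\ell^2\ln\frac{\mu}{m_\ell}\right]\Big\langle\frac{\chi^2}{p^2}\Big\rangle .\tag{13}$$

For $\omega\sim q$, Eq. (2) gives $\rho_{T,L}\sim qT$, whereas free particles would give $T^2$. This part of the soft region is suppressed by $q/T$ and produces no logarithm. For the same reason $e^2G$ is only of order $e^3T^2$ in soft lepton–lepton collisions, apart from a fraction $O(e)$ of their phase space. At fixed $\alpha_s$ the term $W_\ell$ is therefore screened by the leptons alone.

We also need the rate $V(l)\,d^2l/(2\pi)^2$ of soft transverse kicks $\mathbf l$. The leptons contribute $e^2T[1/l^2-1/(l^2+m_\ell^2)]$ [10]. Adding Eq. (12) gives

$$V(l)=e^2T\left[\frac1{l^2}-\frac1{l^2+m_D^2}\right].\tag{14}$$

This has the familiar form, now with the exact QCD susceptibility. It agrees with Caron-Huot's general argument that the kernel is fixed by static correlators [11].

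## 5. Collinear photons

For $\omega\sim T$ and $|t|\ll T^2$ only the transverse photon is enhanced, and

$$\varrho_T=\frac{e^2\rho_\gamma(\omega)}{|t+M^2|^2}=2\,{\rm Im}\frac1{t+M^2},\qquad M^2(\omega)=\frac{m_\ell^2}2-e^2G_T(\omega,\omega).\tag{15}$$

The real and imaginary parts of $M^2$ are both of order $e^2T^2$. Using $q\,dq=dt/2$, this region of Eq. (9) is

$$W_h^{\rm coll}=\int d\Phi\,\frac{p^2+p'^2}{\omega^2}\,\delta\chi^2\int dt\,\varrho_T\,B_0(t),\qquad B_0=|t|\,\theta(pp't).\tag{16}$$

With a cutoff $|t|<\nu$, where $e^2T^2\ll\nu\ll T^2$, the inner integral is

$$\int dt\,\varrho_TB_0=e^2\rho_\gamma\left[\ln\frac\nu{|M^2|}-\vartheta\cot\vartheta\right],\qquad \cos\vartheta={\rm sgn}(pp')\frac{{\rm Re}\,M^2}{|M^2|},\tag{17}$$

with $0<\vartheta<\pi$. This logarithm is absent for free quarks, which have $\rho_\gamma=0$. It describes the absorption of the lepton's Weizsäcker–Williams photons [12] by hadronic matter, together with the crossed processes.

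For $|t|\sim e^2T^2$, Eq. (16) is incomplete. The formation time $\omega/|t|$ is then comparable to the time between soft kicks, and the asymptotic lepton mass $m_\infty^2=e^2T^2/4$ matters. The photon is neutral, so only the two lepton lines rescatter. The kicks are small, so the factor $\delta\chi^2$ is unchanged.

The sum of these ladders for a transverse photon of given virtuality was found in Ref. [13]. In our normalization it replaces $B_0$ by

$$B(t)=\frac{\omega^3}{p^2p'^2}\,{\rm Re}\int\frac{d^2p_\perp}{(2\pi)^2}\,\mathbf p_\perp\!\cdot\mathbf f,\tag{18}$$

where

$$2\mathbf p_\perp=i\,\delta E\,\mathbf f(\mathbf p_\perp)+\int\frac{d^2l}{(2\pi)^2}V(l)\,[\mathbf f(\mathbf p_\perp)-\mathbf f(\mathbf p_\perp+\mathbf l)],\qquad
\delta E=\frac{\omega(p_\perp^2+m_\infty^2)}{2pp'}-\frac t{2\omega}.\tag{19}$$

The normalization is checked by letting $V$ and $m_\infty$ vanish. Then ${\rm Re}\,\mathbf f=2\pi\mathbf p_\perp\delta(\delta E)$ and $B=B_0$. We call this solution $\mathbf f_0$. The term to be added to $W_h$ is Eq. (16) with $B-B_0$ in place of $B_0$.

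The $t$ integral can be done exactly. Let $\hat V\ge0$ be the collision operator in Eq. (19). With a temporary cutoff on $p_\perp$,

$$\mathbf f=\int_0^\infty d\tau\,e^{-(i\delta E+\hat V)\tau}\,2\mathbf p_\perp .$$

The virtuality enters only through $e^{it\tau/2\omega}$. Since ${\rm Im}\,M^2<0$, we have for $\tau>0$

$$\int\frac{dt}{2\pi}\,\varrho_T\,e^{it\tau/2\omega}=e^{-iM^2\tau/2\omega}.$$

The integration therefore sets $t$ equal to the complex number $-M^2$, and

$$W_c=2\pi\int d\Phi\,\frac{\omega(p^2+p'^2)}{p^2p'^2}\,\delta\chi^2\;{\rm Re}\int\frac{d^2p_\perp}{(2\pi)^2}\,\mathbf p_\perp\!\cdot(\mathbf f-\mathbf f_0)\Big|_{t=-M^2}.\tag{20}$$

The suppression of bremsstrahlung by absorption has been studied before with model dielectric functions [14]. Here the damping is the exact QCD rate. Since $W_c$ vanishes for constant $\chi$, it does not disturb the Ward identity.

The subtracted integrand falls as $p_\perp^{-4}$, up to logarithms, so the cutoff can be removed. The remaining integrals converge: they are regular at $\omega\to0$ and have only an integrable logarithm at $p'\to0$ or $p\to0$. Rescaling $p_\perp$ by $eT$ shows that $W_c$ is exactly proportional to $e^4$.

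The approximations in Secs. 4 and 5 neglect terms of relative size $eT/\omega$, $eT/p$ or $q/T$, and additional soft loops cost $e^2T/m_D$. These are the $O(e)$ corrections to Eq. (5). In particular, the subtraction in Eq. (20) is accurate only for hard leptons. The maximum in Eq. (5) is accordingly taken over functions that are bounded at small $p$ and vary slowly on the scale $eT$.

## 6. Leading-log result

Let $L=\ln(1/e)$. The leptonic logarithms are those of Refs. [2,4],

$$W_\ell\simeq\alpha L\left\langle\frac{e^2T^2}{8p}\coth\frac p{2T}\;\chi^2+Tm_\ell^2\Big(\frac{\chi^2}{p^2}+\frac12\Big(\frac{d\chi}{dp}\Big)^2\Big)\right\rangle .\tag{21}$$

The hadronic ones follow from Eq. (13) with $\ln(\mu/m)\to L$, and from Eq. (17) with $\ln(\nu/|M^2|)\to2L$. We introduce

$$h=\frac{3\Xi}{T^2},\qquad r(u)=\frac{6\rho_\gamma(uT)}{\pi T^2},\qquad \chi(p)=\frac{3\,\phi(p/T)}{\alpha e^2TL}.\tag{22}$$

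Equation (5) then becomes

$$\sigma=C\frac{T}{e^2L},\qquad C=\frac{2N}\pi\max_\phi\left\{2\int_0^\infty\frac{y^2\phi\,dy}{\cosh^2(y/2)}-\mathcal W[\phi]\right\},\tag{23}$$

$$\mathcal W[\phi]=\int_0^\infty\frac{dy}{\cosh^2(y/2)}\left[\Big(\frac{3y}8\coth\frac y2+N+h\Big)\phi^2+\frac N2y^2\phi'^2\right]+\int_0^\infty\frac{du}u\,r(u)K_u[\phi],\tag{24}$$

$$K_u[\phi]=\frac1{16u\sinh(u/2)}\int_{-\infty}^\infty dz\,\frac{[z^2+(z+u)^2]\,[\phi(|z+u|)-\phi(|z|)]^2}{\cosh(z/2)\cosh((z+u)/2)} .\tag{25}$$

Varying $\phi$, and continuing $r$ to an odd function, we obtain

$$\begin{aligned}1={}&\left[\frac{3\coth(y/2)}{8y}+\frac{N+h}{y^2}\right]\phi+N\left[\Big(\frac12\tanh\frac y2-\frac1y\Big)\phi'-\frac12\phi''\right]\\
&+\frac1{8y^2}\,{\rm P}\!\!\int_{-\infty}^\infty\!du\,\frac{r(u)}{u^2}\,[y^2+(y-u)^2]\Big[\coth\frac u2+\tanh\frac{y-u}2\Big]\,[\phi(y)-\phi(|y-u|)].\end{aligned}\tag{26}$$

For $N=1$ and $h=r=0$ this is the differential equation of Ref. [4]. Hadronic matter adds angular diffusion, with strength $h$, and finite jumps in energy, with a rate fixed by the photon spectrum.

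A closed expression follows from the trial function $\phi\propto y$. We need

$$\int_0^\infty\frac{dy}{\cosh^2(y/2)}\Big\{y^2,\;y^3,\;y^3\coth\frac y2\Big\}=\Big\{\frac{2\pi^2}3,\;18\zeta(3),\;\frac{\pi^4}4\Big\}.$$

These give $\mathcal W[y]=\pi^2(A+\kappa/3)$, where

$$A=\frac{3\pi^2}{32}+N+\frac{2h}3,\qquad\kappa=\int_0^\infty\frac{du}u\,r(u)k(u),\qquad k(u)=\frac3{\pi^2}K_u[y].\tag{27}$$

The weight $k$ equals 1 at $u=0$ and falls exponentially at large $u$. Optimizing the normalization of $\phi$ yields

$$C\ge\frac{648\,\zeta(3)^2\,N}{\pi^3\,(A+\kappa/3)} .\tag{28}$$

## 7. Free vs. interacting quarks

The known results are recovered in two independent ways.

First take $\alpha_s\to0$ at fixed $e$, so that $G$ is the one-loop correlator of massless quarks. Away from the photon pole, $W_h$ then describes lepton–quark scattering and the annihilation of leptons into quarks. The mass $M^2=m_D^2/2$ becomes real, and $\varrho_T$ contains $2\pi\delta(t+M^2)$. This pole term of $W_h$ cancels the $\mathbf f_0$ term of $W_c$. The $\mathbf f$ term is the collinear rate of Ref. [5], so Eq. (5) becomes AMY's complete leading-order result.

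Now take $e\to0$ first, and let $\alpha_s\to0$ in Eq. (26). The susceptibility tends to $h_0=3\sum_fQ_f^2$. To find the limit of $r$, consider the moments

$$b_n=\int_0^\infty\frac{du}u\,\frac{r(u)}{1+(u/2\pi n)^2}=-\frac{3H_E(2\pi nT)}{T^2}.\tag{29}$$

Here $H_E(\omega_n)$ is the Euclidean current correlator at imaginary spatial momentum $i\omega_n$, summed over both transverse directions. The second equality is Meyer's light-cone dispersion relation [15]; its subtraction constant vanishes by Eq. (2).

At weak coupling $b_n$ approaches its free value, which is $h_0$ for every $n$ [15]. The difference $b_2-b_1$ therefore tends to zero. Its kernel is positive for all $u>0$, so the measure $r\,du/u$ concentrates at $u=0$, with total weight $h_0$. In that limit Eq. (25) gives

$$K_0[\phi]=\frac12\int_0^\infty\frac{y^2\phi'^2\,dy}{\cosh^2(y/2)} .$$

The jumps thus turn into longitudinal diffusion, and Eq. (24) depends only on $N+h_0$, as found in Ref. [2]. This checks the normalizations of Eqs. (13) and (17), which come from regions of phase space quite different from those in the free calculation.

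Setting $h=\kappa=h_0$ in Eq. (28) also reproduces the one-term variational formula of Ref. [2],

$$C\approx\frac{12^4\zeta(3)^2N}{\pi^3\,[3\pi^2+32(N+h_0)]}.$$

At finite $\alpha_s$, Eq. (28) amounts to the replacement $h_0\to(2h+\kappa)/3$, where $h$ and $\kappa$ are independent properties of QCD.

## 8. Conductivity from the lattice

Reference [4] observed that Euclidean correlators are insensitive to the low-frequency slope of a spectral function. This obstacle does not arise for $C$, because $r$ enters only through integrals with smooth weights. We now bound $C$ using $h$ and $b_1$ alone.

For the lower bound, substitute $x=2z+u$ in Eq. (25):

$$K_u[y]=\frac1{16u\sinh(u/2)}\int_0^\infty dx\,\frac{(x^2+u^2)\min(x,u)^2}{\cosh(x/2)+\cosh(u/2)} .\tag{30}$$

Write $\min(x,u)^2=u^2-(u^2-x^2)\theta(u-x)$. The first part is evaluated with

$$\int_0^\infty\frac{(x^2+u^2)\,dx}{\cosh(x/2)+\cosh(u/2)}=\frac{4u(u^2+\pi^2)}{3\sinh(u/2)} .$$

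In the second part the denominator is at most $2\cosh(u/2)$. Hence

$$k(u)\le\frac{u^2(u^2+\pi^2)}{4\pi^2\sinh^2(u/2)}-\frac{3u^4}{20\pi^2\sinh u}.\tag{31}$$

Multiplied by $1+u^2/4\pi^2$, this elementary function has its maximum, $1.047$, near $u=2$. (It equals $1,\ 1.026,\ 1.047,\ 1.014,\ 0.920$ at $u=0,1,2,3,4$ and decreases beyond.) Since $r\ge0$, we obtain $\kappa\le1.05\,b_1$.

For the upper bound, drop the non-negative last term of Eq. (24). Put $\phi=ay+\eta$, with $a=18\zeta(3)/\pi^2A$. The term in Eq. (23) linear in $\eta$ is $2\int dy\,\eta\,\epsilon/\cosh^2(y/2)$, where

$$\epsilon(y)=y^2-a\Big[\frac38y^2\coth\frac y2+hy+\frac N2y^2\tanh\frac y2\Big].$$

Because $y\coth(y/2)\ge2$, the quadratic term obeys

$$\mathcal W[\eta]\ge\Big(\frac34+N+h\Big)\int_0^\infty\frac{\eta^2\,dy}{\cosh^2(y/2)} .$$

Completing the square in $\eta$, and combining with Eq. (28), gives

$$\boxed{\;\frac{648\,\zeta(3)^2N}{\pi^3(A+0.35\,b_1)}\;\le\;C\;\le\;\frac{648\,\zeta(3)^2N}{\pi^3A}+\frac{2NR}{\pi(\frac34+N+h)}\;}\tag{32}$$

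Here $R=\int_0^\infty dy\,\epsilon^2/\cosh^2(y/2)$, which evaluates to

$$\begin{aligned}R={}&\frac{14\pi^4}{15}-a\Big[\frac{279}4\zeta(5)+36\zeta(3)(h+2N)\Big]\\&+a^2\Big[\frac{3\pi^4}{20}+\frac{7\pi^4}{20}N+\Big(\frac{7\pi^4}{90}+\frac{4\pi^2}3\Big)N^2+\Big(\frac{3\pi^4}{16}+2\pi^2N\Big)h+\frac{2\pi^2}3h^2\Big].\end{aligned}\tag{33}$$

For one lepton and no hadrons, $a=1.1387$ and $R=0.0444$. Equation (32) gives $15.684<C<15.702$, which encloses the numerical value $15.6964$ of Ref. [2].

Both $h$ and $b_1$ have been computed in two-flavor lattice QCD near $T=250$ MeV [16]. As an illustration we take round values of that size, $h=1.5$ and $b_1=2.25$, with $N=2$ massless leptons. The result is

$$12.8\le C\le15.7 .$$

Two Euclidean numbers thus fix the leading-log coefficient to about $\pm10\%$, whatever the shape of the hadronic spectral function.

## 9. Summary

We have extended the complete leading-order electrical conductivity of hot QED from free quarks to QCD at arbitrary coupling. The result, Eqs. (5), (9) and (20), is consistent with the Ward identity and contains the earlier leading-order result as a limit.

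Hadronic matter produces two logarithms. One comes from diffusing charge and is fixed by the susceptibility. The other comes from collinear photon absorption and is fixed by the photon emission rate. Together they lead to Eq. (26) and to the Euclidean bounds (32).

Those bounds apply to the leading logarithm. A numerical value beyond it requires $\rho_{T,L}$ away from the light cone as input to Eq. (9), and we have not attempted that evaluation.
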